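\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}

\def\epsilon{\varepsilon}
\newcommand{\COL}{\#H\mbox{-}\mathsf{Col}}
\newcommand{\BIS}{\#\mathrm{BIS}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\Nj}{N_{\cap}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ex}{\mathbb{E}}

\title{A Short Proof that Approximately Counting\\ $H$-Colourings is $\BIS$-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galanis, Goldberg and Jerrum proved that, for every fixed graph $H$ with no
trivial component, approximately counting $H$-colourings is at least as hard as
$\BIS$, the problem of approximately counting independent sets in bipartite
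graphs. We give a short, self-contained proof of their theorem. The main
observation is that a counting oracle can estimate the probabilities of certain
events in a random $H$-colouring, by interpolation from moments. We nest one
gadget inside itself to constant depth, and read off the answer as a ratio of two
weighted sums of such probabilities. This removes the need for Lov\'asz's theorem,
for non-constructive gadgets, and for any case analysis on~$H$.
\end{abstract}

\section{Introduction}

Fix a non-empty graph $H$, in which self-loops are permitted and parallel edges are
not. An \emph{$H$-colouring} of a graph $G$ is a map $\sigma:V(G)\to V(H)$ that
sends adjacent vertices to adjacent vertices. We write $\COL(G)$ for the number of
these maps, and $\COL$ for the problem of computing this number. Familiar special
cases are counting proper colourings and counting independent sets.

A connected graph is called \emph{trivial} if it is a clique with a loop at every
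vertex, or a loopless complete bipartite graph (possibly a single vertex). By a
theorem of Dyer and Greenhill~\cite{DG}, exact counting takes polynomial time when
all components of $H$ are trivial, and is $\#\mathsf{P}$-complete for all other~$H$.

For approximate counting, the benchmark is $\BIS$, which asks for the number
$\BIS(G)$ of independent sets of a bipartite graph $G$. Many natural problems are
equivalent to it~\cite{DGGJ}, and its approximability is still open; see~\cite{LY}
for recent progress. Problems are compared as follows~\cite{DGGJ}. A
\emph{randomised approximation scheme} for $f$ takes an instance and
$\epsilon\in(0,1)$, and with probability at least $3/4$ returns the value of $f$
to within a factor $e^{\pm\epsilon}$. We write $f\leq_{\AP}g$ if some oracle
algorithm is such a scheme for $f$ whenever its oracle is one for $g$, where the
running time and the inverse accuracies requested from the oracle are polynomial
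in the input size and $1/\epsilon$. Failure probabilities can be made
exponentially small by taking medians, and we do so without further comment.

Goldberg, Kelk and Paterson~\cite{GKP} showed that approximately \emph{sampling}
$H$-colourings is $\BIS$-hard when $H$ has no trivial component. This does not
settle the counting problem, since the known general reduction~\cite{DGJ} obtains
a counting algorithm from a sampler, and not conversely. The counting version is
due to Galanis, Goldberg and Jerrum~\cite{GGJ}.

\newcommand{\statethmmain}{If no connected component of the graph $H$ is trivial,
then $\BIS\leq_{\AP}\COL$. Here $H$ may have self-loops, but no parallel edges.}
\begin{theorem}[\cite{GGJ}]\label{thm:main}
\statethmmain
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}.
The reduction is explicit, and the only result it quotes is Dirichlet's
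approximation theorem for a single real number. The next section compares it with
the earlier arguments.

\section{Isolating a subgraph versus observing it}\label{sec:previous}

The proofs in \cite{GKP} and \cite{GGJ} both proceed by induction. A gadget either
encodes independent sets directly, or confines part of the instance to a smaller
subgraph of $H$. The difficulty is that several outcomes may compete. The sampling
proof of~\cite{GKP} glues together reductions for all the outcomes, and inspects
the sample to learn which one occurred. A counting oracle returns only a sum over
the outcomes. The proof in~\cite{GGJ} therefore isolates one of them. It uses a
theorem of Lov\'asz~\cite{Lovasz} to break ties between non-isomorphic subgraphs,
and then a second, non-constructive argument with three cases to handle ties that
involve the direct encoding.

We leave all ties unbroken. Adding a small graph to an instance multiplies its
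number of colourings by the expectation of a bounded random variable, and adding
several copies gives the higher moments. A counting oracle can therefore estimate
the joint distribution of a constant number of these variables. This is much less
than a sample. However, to solve $\BIS$ it suffices to estimate the probability
$p$ that one given vertex lies outside a random independent set, and for this the
moments are enough. Each copy of our gadget reports $p$, up to an error that is
bounded by the probability that a copy nested inside it takes over. If the inner
copies are given much larger weights, these errors become negligible in the
weighted average of the reports.

The use of moments and the weighted average are the new steps. The other
ingredients are borrowed. From~\cite{GKP}, and its reworking in~\cite{GGJ}, we take
the passage to full bipartite subgraphs through an edge with high-degree ends, the
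descent to smaller full subgraphs, the gluing of reductions, and the balancing of
two large blocks of vertices by Diophantine approximation. Our gadget is a variant
of the ones used there. Blowing up vertices into blocks is a standard technique
from~\cite{DGGJ}. Adding pendant vertices to turn independent sets into maximum
independent sets is also an old device (see \cite{PB,DGGJ}). Interpolation from
repeated gadgets is familiar in exact counting~\cite{DG}, and it is numerically
stable here because the degree is constant. The reduction from $\BIS$ to
estimating $p$ is the usual self-reducibility argument~\cite{JVV}.

\section{Proof outline}\label{sec:outline}

In this section we state three lemmas and deduce Theorem~\ref{thm:main} from them.
Throughout, $H$ has no trivial component and $q=|V(H)|$. We write $N(u)$ for the
neighbourhood of $u$ in $H$, which contains $u$ if $u$ has a loop, and we put
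$\Nj(S)=\bigcap_{u\in S}N(u)$, with $\Nj(\emptyset)=V(H)$.

A \emph{2-coloured graph} $\Gamma$ is a bipartite graph with a specified left side
$L(\Gamma)$ and right side $R(\Gamma)$. Its number of vertices is $|\Gamma|$. For
sets $X,Y\subseteq V(H)$, which may overlap, an \emph{$(X,Y)$-colouring} of
$\Gamma$ is an $H$-colouring that maps $L(\Gamma)$ into $X$ and $R(\Gamma)$ into
$Y$. Let $Z_{X,Y}(\Gamma)$ be the number of these.

\begin{definition}[Types]\label{def:type}
For $X,Y\subseteq V(H)$, let $X_0=X\cap\Nj(Y)$ and $Y_0=Y\cap\Nj(X)$. The
\emph{type} of the pair $(X,Y)$ is $(|X|,|X_0|,|Y|,|Y_0|)$. Let $\Tc$ be the set of
integer quadruples $t=(x,x_0,y,y_0)$ with $1\leq x_0<x\leq q$ and
$1\leq y_0<y\leq q$. The \emph{size} of $t$ is $|t|=x+y$.
\end{definition}

Thus the type of $(X,Y)$ lies in $\Tc$ if and only if $X_0$ and $Y_0$ are non-empty
and some vertex of $X$ is not adjacent to some vertex of $Y$. Such pairs correspond
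to the full, non-trivial graphs of~\cite{GKP,GGJ}.

Let $P$ and $Q$ be sets of vertices of a graph $K$. To \emph{attach} $\Gamma$ to
$(P,Q)$ is to add a new copy of $\Gamma$, with all edges between $L(\Gamma)$ and
$P$ and all edges between $R(\Gamma)$ and $Q$. An $H$-colouring $\sigma$ of $K$
then extends to this copy by precisely the $(X,Y)$-colourings of $\Gamma$, where
\[
(X,Y)=\big(\Nj(\sigma(P)),\,\Nj(\sigma(Q))\big).
\]
We call this the pair \emph{offered} by $(P,Q)$, and denote its type by
$\tau_\sigma(P,Q)$.

\subsection{The three lemmas}

The first lemma is the only place where the oracle is used.

\begin{lemma}\label{lem:oracle}
Given a graph $K$ with at least one $H$-colouring, sets $P,Q,Q'\subseteq V(K)$, a
type $t\in\Tc$ and $\xi\in(0,1)$, one can estimate
\[
\Pr\big[\tau_\sigma(P,Q)=\tau_\sigma(P,Q')=t\big]
\]
to within $\pm\xi$, where $\sigma$ is a uniformly random $H$-colouring of $K$. The
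algorithm uses an approximation oracle for $\COL$, succeeds with probability at
least $3/4$, and takes time polynomial in $|V(K)|$ and $1/\xi$.
\end{lemma}

The second lemma supplies an initial pair with type in $\Tc$.

\begin{lemma}\label{lem:start}
Let $\Delta$ be a 2-coloured graph. Form $K$ from an edge $ww'$ by adding
$q^3(|\Delta|+2)$ pendant vertices at each of $w$ and $w'$, and attaching $\Delta$
to $(\{w\},\{w'\})$. Then $K$ has an $H$-colouring, and a uniformly random one,
$\sigma$, satisfies $\tau_\sigma(\{w\},\{w'\})\in\Tc$ with probability at
least~$1/2$.
\end{lemma}

The third lemma concerns the following gadget.

\begin{definition}[The gadget $G(a,b,\Delta)$]\label{def:gadget}
Let $G$ and $\Delta$ be 2-coloured graphs and let $a,b$ be positive integers. Let
$G^+$ be the 2-coloured graph obtained by adding a pendant vertex at every vertex
of $G$. To construct $G(a,b,\Delta)$:
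\begin{enumerate}
\item Replace each left vertex of $G^+$ by a \emph{block} of $a$ left vertices,
each right vertex by a block of $b$ right vertices, and each edge by all edges
between the two corresponding blocks.
\item For each left block $A$, attach a copy of $\Delta$ to $(\emptyset,A)$. For
each right block $B$, attach a copy of $\Delta$ to $(B,\emptyset)$.
\end{enumerate}
The copies of $\Delta$ keep their own sides, so the result is 2-coloured.
\end{definition}

Let $(X,Y)$ have type $t\in\Tc$, and let $\sigma$ be an $(X,Y)$-colouring of
$G(a,b,\Delta)$. For a left block $A$, put $Y'=Y\cap\Nj(\sigma(A))$. The copy of
$\Delta$ at $A$ must receive an $(X,Y')$-colouring. Since $\sigma(A)\subseteq X$,
we have $Y_0\subseteq Y'\subseteq Y$. We call $A$
\[
\text{\emph{vacant} if $Y'=Y$,}\qquad
\text{\emph{occupied} if $Y'=Y_0$,}\qquad
\text{\emph{mixed} otherwise.}
\]
For a right block $B$ the definitions are symmetric, using
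$X'=X\cap\Nj(\sigma(B))$. Observe that
\begin{equation}\label{eq:descent}
\text{if $A$ is mixed, then $(X,Y')$ has a type $t'\in\Tc$ with $|t'|<|t|$.}
\end{equation}
Indeed, $X_0$ is completely joined to $Y'$, the set $Y_0\subseteq Y'$ is completely
joined to $X$, any vertex of $Y'\setminus Y_0$ has a non-neighbour in $X$, and
$|Y'|<|Y|$. The same holds for $(X',Y)$ when $B$ is mixed.

\begin{lemma}\label{lem:gadget}
Let $G$ and $\Delta$ be 2-coloured graphs, let $t\in\Tc$ and let
$\delta\in(0,1)$. In time polynomial in $|G|$, $|\Delta|$ and $1/\delta$, one can
construct a gadget $G(a,b,\Delta)$ with the following property. Let $z\in V(G)$,
and let $p$ be the fraction of the independent sets of $G$ that avoid $z$. For
every pair $(X,Y)$ of type $t$, a uniformly random $(X,Y)$-colouring of the gadget
satisfies
\[
\big|\Pr[\text{the block of $z$ is vacant}]-p\big|
\leq\delta+\Pr[\text{some block is mixed}].
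\]
\end{lemma}

\subsection{The reduction}

\begin{thmmain}
\statethmmain
\end{thmmain}

\begin{proof}
Let $G$ be bipartite with vertices $z_1,\dots,z_n$, and let $G_i$ be the subgraph
induced by $z_1,\dots,z_i$. The ratio $\BIS(G_{i-1})/\BIS(G_i)$ is the fraction of
the independent sets of $G_i$ that avoid $z_i$, and it is at least $1/2$. The
product of these $n$ ratios is $1/\BIS(G)$. Estimating each of them to within
$\pm\epsilon/(4n)$ therefore gives $\BIS(G)$ to within a factor $e^{\pm\epsilon}$.
So it suffices to solve the following problem in time polynomial in $|G|$ and
$1/\delta$. Given a 2-coloured graph $G$, a vertex $z$ and a rational
$\delta\in(0,1)$, estimate to within $\pm4\delta$ the fraction $p$ of the
independent sets of $G$ that avoid $z$. We may assume that $z\in L(G)$.

\medskip\noindent\textbf{The instance.}
We define a graph $\Gamma_t$ for each $t\in\Tc$, in order of increasing size $|t|$.
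Let $\Delta_t$ be the disjoint union of the graphs $\Gamma_{t'}$ with $|t'|<|t|$
(it is empty if there are none). Let $\Gamma_t=G(a,b,\Delta_t)$ be the gadget that
Lemma~\ref{lem:gadget} provides for $G,\Delta_t,t,\delta$. Finally, let $K$ be the
graph of Lemma~\ref{lem:start}, with $\Delta$ the disjoint union of all the
$\Gamma_t$. Since $|\Tc|\leq q^4$ and the recursion has depth at most $2q$, this
takes polynomial time. Let $\sigma$ be a uniformly random $H$-colouring of $K$.

Call the copies of the graphs $\Gamma_t$ created in this construction \emph{sites}.
A site $\nu$ is a copy of some $\Gamma_{t_\nu}$, and its \emph{children} are the
sites that make up its copies of $\Delta_{t_\nu}$. There are polynomially many
sites, and each has at most one parent. Each site $\nu$ is attached to a pair
$(P_\nu,Q_\nu)$ of vertex sets outside it, and has no other edges to the rest of
$K$. For a site with no parent, this pair is $(\{w\},\{w'\})$. For a child of $\nu$
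it is $(P_\nu,Q_\nu\cup A)$ if the child lies at a left block $A$, and
$(P_\nu\cup B,Q_\nu)$ if it lies at a right block $B$.

Let $A_\nu$ be the block of $z$ in $\nu$, and define the events
\[
E_\nu=\big\{\tau_\sigma(P_\nu,Q_\nu)=t_\nu\big\},\qquad
F_\nu=\big\{\tau_\sigma(P_\nu,Q_\nu)=\tau_\sigma(P_\nu,Q_\nu\cup A_\nu)=t_\nu\big\}.
\]
Lemma~\ref{lem:oracle} lets us estimate both of their probabilities.

\medskip\noindent\textbf{One site.}
The event $E_\nu$ is determined by the colours outside $\nu$. Condition on any
values of these colours for which $E_\nu$ holds, and let $(X,Y)$ be the pair offered
by $(P_\nu,Q_\nu)$. Then $\sigma$ restricts to a uniformly random
$(X,Y)$-colouring of $\nu$, and $F_\nu$ holds exactly when $A_\nu$ is vacant. If
some block of $\nu$ is mixed then, by \eqref{eq:descent}, the copy of
$\Delta_{t_\nu}$ at that block contains a child $\mu$ for which $E_\mu$ holds.
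Applying Lemma~\ref{lem:gadget} and averaging over the colours outside $\nu$, we get
\begin{equation}\label{eq:site}
\big|\Pr[F_\nu]-p\Pr[E_\nu]\big|
\leq\delta\Pr[E_\nu]+\sum_{\mu\text{ child of }\nu}\Pr[E_\mu].
\end{equation}

\medskip\noindent\textbf{The weighted average.}
Put
\[
S=\sum_\nu\delta^{|t_\nu|}\Pr[E_\nu],\qquad
T=\sum_\nu\delta^{|t_\nu|}\Pr[F_\nu].
\]
Multiply \eqref{eq:site} by $\delta^{|t_\nu|}$ and sum over $\nu$. Each site $\mu$
is a child of at most one site $\nu$, and in that case
$\delta^{|t_\nu|}\leq\delta\cdot\delta^{|t_\mu|}$. Hence
\[
|T-pS|\leq 2\delta S.
\]
By Lemma~\ref{lem:start}, with probability at least $1/2$ the event $E_\nu$ holds
for some site $\nu$ with no parent. Thus $S\geq\delta^{2q}/2$. Using
Lemma~\ref{lem:oracle} on each term, compute estimates $\hat S$ and $\hat T$ of $S$
and $T$ with additive error at most $\delta^{2q+1}/8\leq\delta S/4$. Then
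$|\hat T-p\hat S|\leq 5\delta S/2$ and $\hat S\geq 3S/4$. So
$|\hat T/\hat S-p|\leq4\delta$, as required.
\end{proof}

\section{Proof of Lemma~\ref{lem:oracle}}\label{sec:oracle}

\begin{proof}
We first express types through colourings of four fixed graphs. Let $J_1$ be a
single left vertex and $J_2$ a single right vertex. Let $J_3$ and $J_4$ be stars
with $q^2$ leaves, with their centres on the left and on the right respectively.
Then $Z_{X,Y}(J_1)=|X|$ and $Z_{X,Y}(J_2)=|Y|$. If $X$ and $Y$ are non-empty, then
\[
\frac{Z_{X,Y}(J_3)}{|Y|^{q^2}}
=\sum_{u\in X}\bigg(\frac{|N(u)\cap Y|}{|Y|}\bigg)^{q^2}.
\]
Each $u\in X_0$ contributes $1$, and the other terms add up to at most
$q(1-1/q)^{q^2}\leq qe^{-q}<1$. So the integer part of this quantity is $|X_0|$.
Likewise $J_4$ gives $|Y_0|$. The four numbers $Z_{X,Y}(J_i)$ therefore determine
whether $(X,Y)$ has type $t$.

Let $W_1,\dots,W_4$ be these numbers for the random pair offered by $(P,Q)$, and
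let $W_5,\dots,W_8$ be those for $(P,Q')$. They lie in $\{0,\dots,D\}$, where
$D=q^{q^2+1}$. The indicator of the event in the lemma is a function of
$(W_1,\dots,W_8)$ that depends only on $q$ and $t$. By Lagrange interpolation, this
function is a fixed rational linear combination of the monomials
$\prod_i W_i^{k_i}$ with $\mathbf{k}\in\{0,\dots,D\}^8$.

Form $K_{\mathbf{k}}$ from $K$ by attaching, for $i=1,\dots,4$, $k_i$ copies of
$J_i$ to $(P,Q)$ and $k_{i+4}$ copies of $J_i$ to $(P,Q')$. A colouring of $K$
extends to the new copies independently, so
\[
\Ex\Big[\prod_{i=1}^8W_i^{k_i}\Big]=\frac{\COL(K_{\mathbf{k}})}{\COL(K)}.
\]
These moments, their number, and the coefficients of the linear combination are
all bounded in terms of $q$. It therefore suffices to approximate each
$\COL(K_{\mathbf{k}})$ with accuracy $\xi/C$, for a sufficiently large constant
$C=C(q)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:gadget}}\label{sec:gadget}

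We use Dirichlet's theorem in the following form~\cite[Chapter~I]{Schmidt}: for
every real $\theta$ and positive integer $N$, there are integers $i',j'$ with
$1\leq i'\leq N$ and $|i'\theta-j'|\leq1/N$.

\begin{proof}
Write $t=(x,x_0,y,y_0)$, $n=|G|$, $\ell=|L(\Delta)|$ and $m=|R(\Delta)|$. The ratios
$r=x/x_0$ and $s=y/y_0$ lie in $[1+1/q,\,q]$. Let
$M=\lceil c(|\Delta|+n/\delta)\rceil$, where $c=c(q)$ is a sufficiently large
constant. The constants implied by $O(\cdot)$ below depend on $q$, but not on~$c$.

\medskip\noindent\textbf{Choosing $a$ and $b$.}
Apply Dirichlet's theorem with $\theta=\ln r/\ln s$ and $N=M^2$. Since $\theta$ is
bounded above and below by positive constants, $1\leq j'=O(M^2)$. So $i=Mi'$ and
$j=Mj'$ satisfy
\begin{equation}\label{eq:balance}
M\leq i,j\leq M^4\qquad\text{and}\qquad q^{-1}\leq(r^i/s^j)^M\leq q.
\end{equation}
Find a solution of \eqref{eq:balance} by exhaustive search, using exact rational
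arithmetic, and set $a=i-\ell$ and $b=j-m$. Both are at least $M/2$.

\medskip\noindent\textbf{Colourings with no mixed block.}
Fix $(X,Y)$ of type $t$, and call an $(X,Y)$-colouring of $G(a,b,\Delta)$
\emph{clean} if no block is mixed. It suffices to prove that
\begin{equation}\label{eq:clean}
\big|\Pr[\text{the block of $z$ is vacant}\mid\text{clean}]-p\big|\leq\delta,
\end{equation}
because conditioning on an event changes any probability by at most the
probability of the complement of that event.

A left block is vacant exactly when all its colours lie in $X_0$, and a right block
exactly when all its colours lie in $Y_0$. So every neighbouring block of an
occupied block is vacant, and the occupied blocks form an independent set $I$ of
$G^+$. Conversely, the edges between two blocks impose no constraint when one of
them is vacant. To specify a clean colouring with a given independent set $I$, we
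may therefore colour each block, together with its copy of $\Delta$, independently
of the others.

Put $Z=Z_{X,Y}(\Delta)$, so that $1\leq Z\leq q^{|\Delta|}$. Let $\alpha x^a$ be the
number of maps from a left block to $X$ that make it occupied. Every surjection
does so, and hence $1\geq\alpha\geq1-q(1-1/q)^a=1-O(1/M)$. Define $\beta y^b$ in the
same way for a right block. Since $X$ is completely joined to $Y_0$, and $X_0$ to
$Y$, the numbers of ways to colour a block and its copy of $\Delta$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc}
 & \text{vacant} & \text{occupied}\\ \hline
\text{left block} & x_0^a\,Z & \alpha x^a\cdot x^{\ell}y_0^{m}\\
\text{right block} & y_0^b\,Z & \beta y^b\cdot x_0^{\ell}y^{m}
\end{array}
\]
Let $\lambda_L$ and $\lambda_R$ be the ratios of the occupied entry to the vacant
entry in the two rows. In a uniformly random clean colouring, the probability of
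$I$ is proportional to the weight
$\lambda_L^{|I\cap L(G^+)|}\lambda_R^{|I\cap R(G^+)|}$. We have
\[
\lambda_L=\alpha\,r^i\,\frac{x_0^\ell y_0^m}{Z},\qquad
\lambda_R=\beta\,s^j\,\frac{x_0^\ell y_0^m}{Z}.
\]
We do not know $Z$, but it enters both expressions in the same way. By
\eqref{eq:balance}, both $\lambda_L$ and $\lambda_R$ equal $\lambda e^{\pm O(1/M)}$,
where, for large enough $c$,
\[
\lambda:=r^i\,\frac{x_0^\ell y_0^m}{Z}\geq(1+1/q)^M q^{-|\Delta|}\geq 4^nM.
\]

\medskip\noindent\textbf{Recovering $p$.}
The $n$ pendant edges form a perfect matching of $G^+$, so $|I|\leq n$. The map
$I\mapsto I\cap V(G)$ is a bijection from the independent sets of $G^+$ of size $n$
to the independent sets of $G$; its inverse adds the pendant vertex at each vertex
that is not in the set. Divide all weights by $\lambda^n$. Each independent set of
size $n$ then has weight $e^{\pm O(n/M)}$, and the smaller ones have total weight at
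most $4^n\lambda^{-1}e^{O(n/M)}=O(1/M)$. Therefore
\[
\Pr[z\notin I\mid\text{clean}]
=\frac{p\,\BIS(G)\,e^{\pm O(n/M)}+O(1/M)}{\BIS(G)\,e^{\pm O(n/M)}+O(1/M)}
=p\pm O(n/M).
\]
Since $n/M\leq\delta/c$, this gives \eqref{eq:clean} when $c$ is large enough.
\end{proof}

\section{Proof of Lemma~\ref{lem:start}}\label{sec:start}

\begin{proof}
Since $H$ has no trivial component, it has an edge. Let $d\leq q^2$ be the maximum
of $|N(u)|\,|N(v)|$ over all ordered pairs $(u,v)$ of adjacent vertices of $H$
(allowing $u=v$), and call $(u,v)$ \emph{heavy} if it attains this maximum.

We claim that for a heavy pair, $(X,Y)=(N(u),N(v))$ has its type in $\Tc$. We have
$v\in X_0$ and $u\in Y_0$, so the only other possibility is that $X$ is completely
joined to $Y$. Suppose that it is. Each $v'\in X$ is adjacent to $u$ and has
$N(v')\supseteq Y$, so $N(v')=Y$ by maximality. Similarly, each $u'\in Y$ has
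$N(u')=X$. Thus $X\cup Y$ is a connected component of $H$. If $X\cap Y=\emptyset$,
this component is a loopless complete bipartite graph. Otherwise a common vertex
has neighbourhood equal to both $X$ and $Y$, so $X=Y$ and the component is a clique
with all loops. Both contradict the hypothesis on $H$, which proves the claim.

Let $k=q^3(|\Delta|+2)$. For adjacent $u$ and $v$, the number of $H$-colourings of
$K$ with $\sigma(w)=u$ and $\sigma(w')=v$ is
\[
\big(|N(u)|\,|N(v)|\big)^k\,Z_{N(u),N(v)}(\Delta).
\]
The last factor is at most $q^{|\Delta|}$. It is at least $1$, as we may colour
$L(\Delta)$ with $v$ and $R(\Delta)$ with $u$. So the heavy pairs account for at
least $d^k$ colourings, and the other pairs for at most
\[
q^{|\Delta|+2}(d-1)^k\leq q^{|\Delta|+2}e^{-k/q^2}d^k
=(qe^{-q})^{|\Delta|+2}\,d^k\leq d^k.
\]
Hence $(\sigma(w),\sigma(w'))$ is heavy with probability at least $1/2$, and the
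lemma follows from the claim.
\end{proof}

\end{document}
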